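# Nonparametric Identification of Demand without Instruments in Models with Interactive Fixed Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that demand for differentiated products can be identified from equilibrium prices and quantities without any instrument. Demand is nonparametric and nonseparable, conduct is unknown, and interactive fixed effects shift both demand and cost. The correlation between a product's demand and cost shocks is also unknown. Two restrictions replace the instruments: shocks are independent across products given the fixed effects, and the Slutsky matrix is symmetric. Under rank conditions, the identified set of demand systems is at most one-dimensional, and we characterize it by a linear system. If the data come from the Berry, Levinsohn and Pakes (1995) model with a normal random coefficient on price, the set is a single point, for two or more products and any ownership structure. We also construct a least squares-minimum distance estimator that converges at a polynomial rate and is asymptotically normal.

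## 1 Introduction

Since Working (1927), the main obstacle to estimating demand has been that prices respond to unobserved demand shocks. Berry, Levinsohn and Pakes (1995, hereafter BLP) overcome it with instruments, and so does the nonparametric theory that supports their approach. With $J$ products, Berry and Haile (2014) use $2J$ instruments. Borusyak, Chen, Hull and Lei (2026) reduce this to $J$ instruments and $J$ proxies. Berry and Haile (2024), with micro data, and Fuertes-Pina (2026), with a control function, also keep the price instruments.

Moon, Shum and Weidner (2018, hereafter MSW) suggest that a factor structure in the unobservables might make the search for instruments unnecessary. Their results go part of the way. Price needs no instrument only if it is uncorrelated with the idiosyncratic demand shock, which generally fails when firms observe that shock. The random coefficient distribution is parametric, and its parameters still need instruments.

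This paper removes the instruments altogether. Prices may respond to every shock, and neither demand nor supply has a known functional form. The factors are not instruments, since each may shift all demand shocks and all cost shocks. In exchange, we assume that the idiosyncratic shocks are independent across products. MSW assume this for demand shocks in their limit theory, and we extend it to cost shocks. We also use Slutsky symmetry, which holds in their model and in smooth discrete choice models without income effects generally.

The argument has two steps. First, independence separates the *products* from one another. The data reveal each product's pair of shocks, up to an unknown transformation of that pair. What remains is one copy of Working's problem for each product.

Second, symmetry separates *demand from supply*. It ties the $J$ problems together through $J(J-1)/2$ equations at every point, and these turn out to be linear. The resulting identified set has at most one free scalar (Theorems 3.2 and 3.3).

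For the BLP model with a normal random price coefficient, which is the demand specification in MSW's simulations and application, no scalar is left. All own- and cross-price elasticities are identified against every nonparametric alternative in the model (Theorem 3.5). By contrast, plain logit demand with single-product firms is not identified. The consumer heterogeneity that ordinarily calls for extra instruments here helps to do without them.

The first step adapts known ideas. Derivatives of log density ratios are used in simultaneous equations by Matzkin (2008) and Berry and Haile (2018). Lemma 3.1 is a version of the nonlinear independent component argument of Hyvärinen, Sasaki and Turner (2019). See Setlur, Póczos and Black (2020) and Zheng and Zhang (2023) for independent blocks, and Virolainen (2026) for structural VARs. The symplectic reading of symmetry conditions is also known (e.g. Russell, 2009). To our knowledge, the second step and the resulting identification theorems are new.

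Earlier work without external instruments is largely parametric. Feenstra (1994), Rigobon (2003) and MacKay and Miller (2025) restrict the covariance between demand and supply shocks, which we leave unknown. Hausman and Taylor (1983) and Gabaix and Koijen (2024) use uncorrelated shocks across equations or agents in linear systems. Our assumptions are not nested with those of the instrumental variables literature, which leaves dependence across products free.

Section 2 sets out the model and Section 3 gives the identification results. Sections 4 and 5 define and analyze the estimator, and Section 6 concludes. Proofs are in the appendix.

### Notation

A prime denotes transposition. For a scalar function, $\nabla F$ is the gradient and $\nabla^2F$ the Hessian. For a vector function, $\partial F$ is the Jacobian, and $F_q$, $F_p$ are its blocks with respect to $q$ and $p$. We write $\mathcal S$ for the space of symmetric, block diagonal $2J\times2J$ matrices with $2\times2$ blocks.

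A $J\times J$ matrix $a$ is *connected* if the directed graph with an edge $j\to k$ whenever $a_{jk}\ne0$ is strongly connected. It is *nonreciprocal* if $a_{jk}a_{kl}a_{lj}\neq a_{kj}a_{lk}a_{jl}$ for some distinct $j,k,l$. Both properties are preserved by transposition and by nonzero rescaling of rows and columns.

## 2 Model

There are $J\ge2$ products and markets $t=1,\dots,T$. We observe $y_t=(q_t,p_t)\in\mathbb R^{2J}$, the quantities (or shares) and prices. Product $j$ has a demand shock $\xi_{jt}$ and a cost shock $\omega_{jt}$. Write $z_{jt}=(\xi_{jt},\omega_{jt})'$ and $z_t=(z_{1t}',\dots,z_{Jt}')'$.

Demand is $q_t=\sigma(\xi_t,p_t)$, and inverting it gives $\xi_t=\xi(y_t)$. In standard oligopoly models the first-order conditions can likewise be solved for $\omega_t=\omega(y_t)$ (Berry and Haile, 2014). We take these two unknown maps as the primitives, so conduct and cost curves are unspecified. The analysis takes place on a connected open set $\mathcal Y$ on which each $y_t$ has a positive continuous density $\pi_t$. This set may be small.

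**Assumption INV (Invertibility).** There is a $C^2$ map $r=(\xi_1,\omega_1,\dots,\xi_J,\omega_J):\mathcal Y\to\mathbb R^{2J}$, with invertible Jacobian $G=\partial r$, such that $z_t=r(y_t)$ whenever $y_t\in\mathcal Y$. The conditional distribution of $y_t$ given $z_t$ does not depend on $t$.

Markets thus differ only through their shocks. The map $r$ need not be injective, so multiple equilibria and random selection among them are allowed.

**Assumption SYM (Slutsky Conditions).** On $\mathcal Y$, the matrix $\xi_q$ is invertible, and $\Psi=-\xi_q^{-1}\xi_p$ is symmetric and negative definite.

The Slutsky matrix $\Psi=\partial\sigma/\partial p'$ is our target. It gives all elasticities and diversion ratios. Solving $dq=\Psi(q,p)\,dp$ from an observed point gives that market's demand and change in consumer surplus along any price path, as long as the solution stays in $\mathcal Y$.

The shocks have interactive fixed effects,
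$$z_{jt}=B_jf_t+e_{jt},\tag{2.1}$$
with $2\times R$ loadings $B_j$ and factors $f_t\in\mathbb R^R$ treated as nonrandom parameters.

**Assumption IND (Independence across Products).** For each $t$, the pairs $z_{1t},\dots,z_{Jt}$ are independent. Each has a density whose logarithm $\psi_{jt}$ is finite and $C^2$ on the range of $(\xi_j,\omega_j)$.

The identification theorems use (2.1) only through this assumption. Hence $R$ may be unknown, and the factors may also affect variances or higher moments. Everything can be read conditionally on observed product characteristics. These may be endogenous: IND holds conditionally if each product's characteristics and shocks, taken together, are independent across products.

A *structure* is a specification satisfying INV, SYM and IND. Two structures are *observationally equivalent* if they give the same $\pi_1,\dots,\pi_T$. As in MSW, identification treats the distribution of the data given the fixed effects as known. Section 4 shows how to learn it.

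## 3 Identification

We need the distribution of the shocks to differ enough across markets.

**Assumption VAR (Variation at $y$).** At $z=r(y)$, the $T$ vectors
$$\big(\nabla\psi_{jt}(z_j),\ \operatorname{vech}\nabla^2\psi_{jt}(z_j)\big)_{j=1,\dots,J}\in\mathbb R^{5J}$$
do not lie in an affine hyperplane.

This and all later rank conditions are imposed on the true structure only. Lemma 3.4 gives primitive conditions, under which one factor is enough.

Let $g_t$ and $Q_t$ be the gradient and Hessian of $\log(\pi_t/\pi_1)$ at $y$. Define
$$\mathcal Q=\Big\{\sum_tc_tQ_t:\ \sum_tc_tg_t=0\Big\},\qquad E_j=\operatorname{span}(\nabla\xi_j,\nabla\omega_j).$$
The space $\mathcal Q$ is observable, and it determines the planes $E_j$.

**Lemma 3.1 (Separating Products).** *Every structure satisfies $\mathcal Q\subset G'\mathcal SG$. If VAR holds at $y$, then $\mathcal Q=G'\mathcal SG$. In that case, for any invertible $\tilde G$ with $\mathcal Q\subset\tilde G'\mathcal S\tilde G$, the consecutive pairs of rows of $\tilde G$ span $E_1,\dots,E_J$ in some order.*

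It remains to find the direction $\nabla\xi_j$ within $E_j$. For vectors $v=(v_q,v_p)$ and $w=(w_q,w_p)$, let $\{v,w\}=v_q'w_p-v_p'w_q$. The matrix with entries $\{\nabla\xi_j,\nabla\xi_k\}$ equals $\xi_q(\Psi-\Psi')\xi_q'$. Symmetry of $\Psi$ therefore says that
$$\{\nabla\xi_j,\nabla\xi_k\}=0\quad\text{for all }j,k.\tag{3.1}$$

Put $a_{jk}=\{\nabla\xi_j,\nabla\omega_k\}$ and $b_{jk}=\{\nabla\omega_j,\nabla\omega_k\}$. Competing directions $x_j\nabla\xi_j+\nabla\omega_j$ satisfy the analog of (3.1) exactly when
$$a_{jk}x_j-a_{kj}x_k+b_{jk}=0\qquad\text{for all }j<k.\tag{3.2}$$
With $X=\operatorname{diag}(x)$, the Slutsky matrix they imply is
$$\Psi^x=-(X\xi_q+\omega_q)^{-1}(X\xi_p+\omega_p).$$
Call $x$ *admissible* if $\Psi^x$ exists and is negative definite.

**Theorem 3.2 (Identification).** *Consider a structure for which VAR holds at $y$ and $a(y)$ is connected.*

*(i) The solution set of (3.2) is empty, a point or a line. It is not a line if $a(y)$ is nonreciprocal.*

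*(ii) In any observationally equivalent structure, the Slutsky matrix at $y$ is either $\Psi(y)$ or $\Psi^x(y)$ for an admissible solution $x$.*

*In particular, $\Psi(y)$ is identified if (3.2) has no admissible solution.*

Variation in $y$ gives more, because $x_j$ can depend only on product $j$'s shocks. Let $\mathcal X$ be the set of $C^1$ maps $x:\mathcal Y\to\mathbb R^J$ that solve (3.2) everywhere and for which each $x_j$ is locally a function of $z_j$ alone.

**Theorem 3.3 (The Identified Set).** *Consider a structure for which VAR holds on a dense subset of $\mathcal Y$ and $a$ is connected throughout $\mathcal Y$.*

*(i) $\mathcal X$ is empty, a point or a line. For any $y_0\in\mathcal Y$, the number $x_1(y_0)$ determines $x\in\mathcal X$.*

*(ii) In any observationally equivalent structure, the Slutsky matrix equals $\Psi$ on all of $\mathcal Y$, or equals $\Psi^x$ on all of $\mathcal Y$ for some everywhere admissible $x\in\mathcal X$.*

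*(iii) Conversely, let $x\in\mathcal X$ be admissible at $y_0$, with each $x_j$ a $C^\infty$ function of $z_j$. Then, with $\mathcal Y$ replaced by a neighborhood of $y_0$, some observationally equivalent structure has Slutsky matrix $\Psi^x$.*

Although demand and supply are unknown functions of $2J$ variables, the data leave at most one number undetermined about demand.

### 3.1 Discussion of the Conditions

Assumption VAR is a finite rank condition on observables. By (A.1) below, it says that the pairs $(g_t,Q_t)$ span a space of dimension $5J$. The next lemma shows that the factor model typically delivers it.

**Lemma 3.4 (Sufficient Conditions for VAR).** *Let (2.1) hold with $R\ge1$, all $B_j\neq0$, and $T\ge5J+1$.*

*(i) If $e_{jt}\sim\mathcal N(0,V_{jt})$, then VAR holds at every $y$, for almost every choice of the $f_t$ and $V_{jt}$.*

*(ii) Let $e_{jt}$ have a real analytic log density $\psi_j$ on $\mathbb R^2$, the same for all $t$, with $\nabla^2\psi_j\to0$ at infinity. Let $v_j=(\nabla\psi_j,\operatorname{vech}\nabla^2\psi_j)$. Suppose that, for each $j$ and some $z_j^*$, the range of $f\mapsto v_j(z_j^*-B_jf)$ lies in no affine hyperplane of $\mathbb R^5$. Then VAR holds at almost every $y$, for almost every $(f_1,\dots,f_T)$.*

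For example, the density proportional to $(1+\|e\|^2)^{-3}(2+\|e\|^2)^{-3}$ satisfies (ii) for every $B_j\neq0$. VAR fails for homoscedastic normal errors. It also fails if $\xi_{jt}$ and $\omega_{jt}$ are exactly independent in every market.

Connectedness says that the products interact. Indeed $a=\xi_q(\omega_p+\omega_q\Psi)'$, and $\omega_p+\omega_q\Psi$ is the inverse of the cost pass-through matrix.

The condition on (3.2) cannot be dropped. Consider the quasilinear model
$$p=\xi-D(q),\qquad p=\omega+S(q),\tag{3.3}$$
where $\partial D$ is symmetric and positive definite, and $S$ collects markups and cost curves. Let $H=D+S$, so that $\xi-\omega=H(q)$ and $a=(\partial H)'$. The vector $x=(-1,\dots,-1)$ always solves (3.2), but it gives $\Psi^x=0$ and is not admissible. Under VAR, demand is therefore identified if $\partial H$ is connected and nonreciprocal.

If instead $\partial H$ is symmetric and positive definite, then for every $c>0$ the demand system
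$$p=[\xi+c(\xi-\omega)]-(D+cH)(q)$$
is observationally equivalent to the true one. This occurs under price taking with a convex cost function. It also occurs for plain logit demand with single-product Bertrand firms, where $H_j=\log(q_j/q_0)+1/(1-q_j)$ and $q_0$ is the outside share.

### 3.2 The Random Coefficients Logit Model

Let consumer $i$ obtain utility $\xi_j+\eta_{ij}-\alpha_ip_j$ plus a logit error, so that
$$\sigma_j(\xi,p)=\mathbb E\,\frac{\exp(\xi_j+\eta_j-\alpha p_j)}{1+\sum_l\exp(\xi_l+\eta_l-\alpha p_l)}.\tag{3.4}$$
The vector $(\eta,\alpha)$ is jointly normal, possibly singular, with $\mathbb E\eta=0$, $\operatorname{Var}\eta=\Sigma$, $\mathbb E\alpha=\bar\alpha>0$ and $\operatorname{Var}\alpha=\tau^2$. The terms $\eta_j$ collect the random tastes for observed and unobserved characteristics. Mean tastes are absorbed in $\xi_j$.

Marginal costs are $\omega_j$, and prices satisfy the Bertrand first-order conditions
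$$\sigma_j+\sum_lO_{jl}(p_l-\omega_l)\frac{\partial\sigma_l}{\partial p_j}=0.\tag{3.5}$$
The ownership matrix $O$ is symmetric, with unit diagonal and entries in $[0,1]$. This covers multiproduct firms and partial or full collusion. Products $j$ and $k$ are *rivals* if $O_{jk}=0$.

**Theorem 3.5 (Identification of the BLP Model).** *Let the true structure satisfy (3.4) and (3.5) on $\mathcal Y$, and let VAR hold on a dense subset. Suppose that either*

*(a) $\tau>0$, or*

*(b) $\tau=0$, and there are three mutual rivals $j,k,l$ for which $\Sigma_{jk},\Sigma_{jl},\Sigma_{kl}$ are not all equal.*

*Then every observationally equivalent structure has Slutsky matrix $\Psi$ on all of $\mathcal Y$. Within the family (3.4), $\bar\alpha$ and $\tau$ are identified.*

*Moreover, in case (b), and in case (a) with four mutual rivals, the following holds at almost every $y$: $a$ is connected and nonreciprocal, and (3.2) has no admissible solution.*

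The researcher need not know (3.4), (3.5) or $O$. They describe the data generating process, while the competing structures are fully nonparametric. The effects of changing endogenous characteristics are not identified.

### 3.3 Extension: no variation in the factors

In the quasilinear model, a single distribution of $(q,p)$ can suffice, and the solution has a closed form. The source of identification is heteroscedasticity, in the spirit of Rigobon (2003) and Lewbel (2012), but with respect to the endogenous quantities.

**Theorem 3.6 (Closed Form).** *Let (3.3) hold with $D$ and $S$ of class $C^1$ and $\partial D$ symmetric. Let the pairs $(\xi_j,\omega_j)$ be square integrable and independent across $j$, and put $u=\xi-\omega$. Assume that $\mathbb E[\xi_j|u_j]$ and $\operatorname{Var}(\xi_j|u_j)$ are $C^1$ in $u_j$. Assume also that $q$ is independent of $\xi$ given $u$, as is automatic if $H$ is injective. Define*
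$$M_j(q)=\mathbb E[p_j|q],\qquad V_j(q)=\operatorname{Var}(p_j|q).$$
*At any interior point of the support of $q$ where $\partial V$ is connected and nonreciprocal,*
$$\partial D=\Gamma\,\partial V-\partial M,$$
*where $\Gamma$ is the unique diagonal matrix that makes the right side symmetric.*

In case (b) of Theorem 3.5, the condition on $\partial V$ holds almost everywhere if each $\operatorname{Var}(\xi_j|u_j)$ has a nonzero derivative almost everywhere. The theorem applies at each value of $f_t$ separately, so here the taste distribution and conduct may themselves depend on the factors.

## 4 LS-MD Estimator

We return to the general model and estimate $\Psi(y)$ at a fixed $y$. Like the estimator of MSW, ours has a least squares step and a minimum distance step, although the steps serve different purposes.

Markets with similar factors must now be pooled. We therefore treat $(y_t,f_t)$ as a random sample with density $\pi$ on $\mathbb R^d$, where $d=2J+R$. We suppose that estimates $\hat f_t$ are available, for instance principal components from a large panel of other series for the same markets.

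Fix evaluation points $f^0,\dots,f^n$. Let $\hat\pi$ be the kernel density estimator computed from $(y_t,\hat f_t)$ with bandwidth $h$. Let $\hat g_m$ and $\hat Q_m$ be the gradient and Hessian in $y$ of $\log[\hat\pi(y,f^m)/\hat\pi(y,f^0)]$.

For a candidate Jacobian $\tilde G$, write its odd rows as $(\tilde\xi_q,\tilde\xi_p)$ and put $\Psi(\tilde G)=-\tilde\xi_q^{-1}\tilde\xi_p$. Let $\mathcal G$ be the compact set of $\tilde G$ whose consecutive pairs of rows are orthonormal and which satisfy
$$|\det\tilde G|\ge c,\qquad|\det\tilde\xi_q|\ge c,\qquad\Psi(\tilde G)+\Psi(\tilde G)'\le-cI$$
for a fixed $c>0$.

**Definition.** The *least squares-minimum distance (LS-MD)* estimator is obtained as follows.

*Step 1 (least squares).* Regress each entry of $\hat Q_m$ on $\hat g_m$, over $m=1,\dots,n$ and without an intercept. Call the residual matrices $\hat Q_m^\perp$.

*Step 2 (minimum distance).* Let $\operatorname{off}(\cdot)$ set the $2\times2$ diagonal blocks to zero. Put $\hat\Psi=\Psi(\hat G)$, where
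$$\hat G\in\operatorname*{argmin}_{\tilde G\in\mathcal G}\ \sum_m\big\|\operatorname{off}\big(\tilde G'^{-1}\hat Q_m^\perp\tilde G^{-1}\big)\big\|_F^2+\big\|\Psi(\tilde G)-\Psi(\tilde G)'\big\|_F^2 .$$

Step 1 estimates $\mathcal Q$. The two terms in Step 2 impose independence and symmetry. No integral equation has to be inverted.

## 5 Consistency and Asymptotic Distribution

Let $G^0$ be the true Jacobian after Gram–Schmidt orthonormalization of each pair $(\nabla\xi_j,\nabla\omega_j)$.

**Assumption EST (Assumptions for Estimation).**

(i) The $(y_t,f_t)$ are i.i.d. The density $\pi$ is positive and $C^s$ near each $(y,f^m)$, for an integer $s\ge3$.

(ii) INV, SYM, IND and VAR hold for the $n+1$ conditional distributions given $f_t=f^m$. At $y$, the matrix $a$ is connected and nonreciprocal, and (3.2) has no admissible solution. The inequalities defining $\mathcal G$ are strict at $G^0$.

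(iii) $\max_t\|\hat f_t-f_t\|=O_p(\delta_T)$, under a fixed normalization of the factors.

(iv) The kernel is $C^3$, compactly supported and of order $s$.

**Theorem 5.1 (Rate and Limit Distribution).** *Let Assumption EST hold with $J$ fixed and $T\to\infty$, and suppose that*
$$\Delta_T=h^{s-2}+(Th^{d+4})^{-1/2}+\delta_Th^{-3}\to0.$$
*Then $\hat\Psi-\Psi(y)=O_p(\Delta_T)$. If the first and third terms are of smaller order than the second, then $\sqrt{Th^{d+4}}\operatorname{vec}(\hat\Psi-\Psi(y))$ converges to a centered, possibly singular, normal distribution.*

With $h\asymp T^{-1/(2s+d)}$ and $\delta_T=O(h^{s+1})$, the rate is $T^{-(s-2)/(2s+d)}$, the usual rate for the second derivative of a density. The factors may be estimated at a rate slower than $T^{-1/2}$. See Fan, Liao and Mincheva (2013) for uniform rates for principal components.

## 6 Conclusion

Independence across products and Slutsky symmetry can replace instruments in nonparametric demand analysis. Under rank conditions they determine demand up to at most one scalar. In the BLP model with a normal random price coefficient they determine it completely.

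The assumptions have content. They exclude income effects that break symmetry, and they exclude shocks shared by several products that the factors do not capture. Identification works through the interaction between products, so we expect it to be weak when all products are small. The estimator is subject to the curse of dimensionality, and we have not studied it in finite samples. Extending the argument to shocks that are independent only across firms is a natural next step.

## Appendix: Proofs

### A.1 Proofs of Identification

**Proof of Lemma 3.1.** Let $K(z,dy)$ be the conditional distribution in INV. On $\mathcal Y$ define $\nu(dy)=\int1\{r(y)=z\}K(z,dy)\,dz$. Then
$$\pi_t(y)\,dy=\exp\Big(\sum_j\psi_{jt}(\xi_j(y),\omega_j(y))\Big)\nu(dy).$$
Since $\nu$ does not depend on $t$, continuity gives $\log(\pi_t/\pi_1)=\sum_j(\psi_{jt}-\psi_{j1})(z_j)$ at $z=r(y)$, for all $y\in\mathcal Y$.

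Let $\gamma_t\in\mathbb R^{2J}$ and $S_t\in\mathcal S$ be the gradient and Hessian of this sum with respect to $z$. By the chain rule,
$$g_t=G'\gamma_t,\qquad Q_t=G'S_tG+\sum_{i=1}^{2J}\gamma_{t,i}\nabla^2r_i.\tag{A.1}$$
Thus $\sum c_tg_t=0$ if and only if $\sum c_t\gamma_t=0$, and in that case $\sum c_tQ_t=G'(\sum c_tS_t)G$. This proves the inclusion. VAR says that the pairs $(\gamma_t,S_t)$ span $\mathbb R^{2J}\times\mathcal S$, which gives equality.

Now let $v\in E_j$. Then $vv'\in G'\mathcal SG\subset\tilde G'\mathcal S\tilde G$, so $w=\tilde G'^{-1}v$ satisfies $ww'\in\mathcal S$. Hence $w$ has at most one nonzero block, and $v$ lies in the plane spanned by one pair of rows of $\tilde G$. A plane contained in a finite union of planes equals one of them. Since the $E_j$ are distinct, the two collections of planes coincide. ∎

**Lemma A.1.** *Let $a$ be connected.*

*(i) A solution of $d_ja_{jk}=d_ka_{kj}$, for all $j\ne k$, is either zero or has no zero entry. It is zero if $a$ is nonreciprocal.*

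*(ii) Let $a$ be as in (3.2), and let $L_j\subset E_j$ be lines with $\{L_j,L_k\}=0$ for all $j,k$. Then either $L_j=\operatorname{span}(\nabla\xi_j)$ for all $j$, or $L_j=\operatorname{span}(x_j\nabla\xi_j+\nabla\omega_j)$ for all $j$, where $x$ solves (3.2). Two such collections that agree for one $j$ agree for all $j$.*

**Proof.** (i) If $d_k=0$ and $a_{jk}\ne0$, then $d_j=0$. By connectedness, one zero entry forces $d=0$. If no entry is zero, multiplying the equations for $(j,k)$, $(k,l)$ and $(l,j)$ gives $a_{jk}a_{kl}a_{lj}=a_{kj}a_{lk}a_{jl}$.

(ii) Suppose $L_j=\operatorname{span}(\nabla\xi_j)$ and $a_{jk}\ne0$. Since $\{\nabla\xi_j,c_1\nabla\xi_k+c_2\nabla\omega_k\}=c_2a_{jk}$, we get $L_k=\operatorname{span}(\nabla\xi_k)$. By connectedness, all lines have this form or none does. If none does, each has the second form, and expanding the brackets gives (3.2). The last claim follows by applying (i) to the difference of two solutions. ∎

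**Proof of Theorem 3.2.** Part (i) follows from Lemma A.1(i).

For (ii), let $\tilde r$ belong to an equivalent structure. It has the same $\mathcal Q$, so Lemma 3.1 gives $\nabla\tilde\xi_j\in E_j$ after relabeling. The lines spanned by these vectors have zero brackets, by (3.1) for $\tilde r$. The matrix $\tilde\Psi=-\tilde\xi_q^{-1}\tilde\xi_p$ depends only on the joint span of these lines. Lemma A.1(ii) therefore gives $\tilde\Psi=\Psi$ or $\tilde\Psi=\Psi^x$. In the latter case $x$ is admissible, because $\tilde r$ satisfies SYM. ∎

**Proof of Theorem 3.3.** Call $(L_1(y),\dots,L_J(y))$ a *line field* if the lines $L_j\subset E_j$ are continuous in $y$ and have zero brackets, and if the direction of $L_j$ in the basis $(\nabla\xi_j,\nabla\omega_j)$ depends locally on $z_j$ alone.

We claim that two line fields whose first lines agree at one point agree everywhere. The set where the first lines agree is closed. Around a point of this set, with shocks $z^0$, take a small product neighborhood in the coordinates $z$. The first lines agree on the slice $z_1=z_1^0$. By Lemma A.1(ii), so do the second lines. These depend only on $z_2$, so they agree on the whole neighborhood, and Lemma A.1(ii) then gives agreement of all lines there. The set is thus also open, and $\mathcal Y$ is connected.

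(i) The set $\mathcal X$ is affine, and each element defines a line field. By the claim, $x\mapsto x_1(y_0)$ is injective.

(ii) Let $\tilde r$ belong to an equivalent structure. Where VAR holds, Lemma 3.1 shows that $\tilde GG^{-1}$ is block diagonal up to a permutation of the blocks. The invertible matrices of this form make up finitely many disjoint, relatively closed sets, one for each permutation. By density, continuity and connectedness, a single permutation applies on all of $\mathcal Y$.

After relabeling, $\tilde\xi_j$ is thus locally a $C^2$ function of $z_j$, and the $\nabla\tilde\xi_j$ span a line field. By the claim, it agrees with the true one everywhere or nowhere. In the second case Lemma A.1(ii) yields $x\in\mathcal X$ with $\tilde\Psi=\Psi^x$.

(iii) The method of characteristics gives a smooth local solution $\phi_j(z_j)$ of $\partial\phi_j/\partial\xi_j=x_j\,\partial\phi_j/\partial\omega_j$ with $\partial\phi_j/\partial\omega_j>0$. The map $z_j\mapsto(\phi_j(z_j),\xi_j)$ is a local diffeomorphism. Cutting off its nonlinear part outside a sufficiently small disc extends it to a diffeomorphism of $\mathbb R^2$.

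Define new shocks $\tilde z_{jt}$ by applying this map to $z_{jt}$. The data, INV and IND are unaffected. Near $y_0$, $\nabla\tilde\xi_j$ is proportional to $x_j\nabla\xi_j+\nabla\omega_j$, so SYM holds with Slutsky matrix $\Psi^x$. ∎

**Proof of Lemma 3.4.** In both cases it suffices to show that, for some $z$, the vector in VAR does not stay in a hyperplane as the parameters of one market vary. The determinant expressing affine independence of $5J+1$ such vectors is then a nonzero analytic function of $z$ and the parameters. Its zero set is null, and Fubini's theorem applies.

(i) For every $z$, the vector is an invertible linear transformation of $(V_j^{-1}B_jf,V_j^{-1})_j$, so VAR does not depend on $z$. Suppose that $\sum_j[c_j'V_j^{-1}B_jf+\operatorname{tr}(C_jV_j^{-1})]$ is constant, with $C_j$ symmetric. Taking $f=0$ gives $C_j=0$. Varying $V_j$ at an $f$ with $B_jf\ne0$ then gives $c_j=0$.

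(ii) Choose $\bar f$ with all $B_j\bar f\ne0$, and put $z_j^i=z_j^*+ijB_j\bar f$ for $i=1,2,\dots$. Suppose that for each $i$ there is a unit vector $(c_j^i)_j$ for which $\sum_jc_j^{i\prime}v_j(z_j^i-B_jf)$ is constant in $f$. Along a subsequence, $c^i\to c\ne0$.

Fix $k$ and $f$, and subtract the values of this sum at $ik\bar f+f$ and $ik\bar f$. For $j\ne k$, the two arguments of $v_j$ diverge while their difference stays fixed. These terms vanish in the limit, because $\nabla^2\psi_j\to0$. What remains is
$$c_k'[v_k(z_k^*-B_kf)-v_k(z_k^*)]=0\quad\text{for all }f.$$
Hence $c_k=0$ for every $k$, a contradiction. ∎

For the example following the lemma, write the log density as $\varphi(\|e\|^2)$ and use dots for derivatives. After a rotation, restrict it to the line $e=(w,1)$, which is parallel to a direction in the range of $B_j$. The entries of $v_j$ span $\dot\varphi$, $w\dot\varphi$, $\ddot\varphi$, $w\ddot\varphi$ and $w^2\ddot\varphi$. As functions of complex $w$, $\dot\varphi$ has four simple poles and $\ddot\varphi$ has four double poles. These five functions and the constant are therefore linearly independent.

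**Proof of Theorem 3.6.** Let $\bar m_j(u_j)$ and $\bar v_j(u_j)$ be the conditional mean and variance of $\xi_j$. Since $u=H(q)$, the independence assumptions give
$$M_j=\bar m_j\circ H_j-D_j,\qquad V_j=\bar v_j\circ H_j.$$
No row of $\partial V$ is zero, so $d\bar v_j/du_j\ne0$. The formula thus holds with $\Gamma_{jj}=(d\bar m_j/du_j)/(d\bar v_j/du_j)$. Uniqueness is Lemma A.1(i) applied to $\partial V$. ∎

### A.2 Proof of Theorem 3.5

Choose the currency unit so that $\bar\alpha=1$. The proof computes $a$ and $b$ at vanishing shares and carries the conclusions to all shares by analyticity. The data need not contain small shares.

**Step 1: analyticity.** The map $(\xi,p)\mapsto(q,p)$ is a diffeomorphism from $\mathbb R^{2J}$ onto the product of the open simplex and $\mathbb R^J$. It is a bijection by Berry (1994), and $\partial\sigma/\partial\xi'$ is positive definite.

For real $p$ and $|\operatorname{Im}\xi_j|<\pi/3$, the logit probabilities in (3.4) have modulus at most 2. Their derivatives are polynomials in these probabilities and $\alpha$. Hence, for fixed $p$, all derivatives of $\sigma$ are real analytic in $\xi$.

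Let $F$ be obtained from $p$ and $\sigma$ by finitely many differentiations and rational operations. By analyticity and Fubini's theorem:

$(*)$ If, for almost every $p$, $F$ is defined and nonzero at some $\xi$, then $F$ is defined and nonzero at almost every $y$.

The functions $\omega_j$, $a_{jk}$ and $b_{jk}$ are of this kind.

**Step 2: smoothness at zero shares.** Put
$$\Lambda_j=\mathbb Ee^{\eta_j-\alpha p_j},\qquad\kappa_j=e^{\eta_j-\alpha p_j}/\Lambda_j,\qquad\zeta_j=e^{\xi_j}\Lambda_j,\qquad\mu_{jk}=\mathbb E\kappa_j\kappa_k>0.$$
Normality gives
$$A_j:=-\partial_{p_j}\log\Lambda_j=1+\operatorname{Cov}(\alpha,\eta_j)-\tau^2p_j,\qquad\partial_{p_j}\log\mu_{jk}=1-A_k\quad(j\ne k).$$
We have $q_j=\zeta_jN_j$, where
$$N_j=\mathbb E\frac{\kappa_j}{1+\zeta'\kappa}=1-\sum_l\mu_{jl}\zeta_l+O(\|\zeta\|^2).$$
By dominated convergence, $N_j$ is $C^\infty$ in $(\zeta,p)$ on $[0,\infty)^J\times\mathbb R^J$. So $(q,p)$ are also smooth coordinates up to the boundary near $\zeta=0$.

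Let $\varepsilon_{jl}=-\partial\log\sigma_j/\partial p_l$ at fixed $\xi$. In the coordinates $(\zeta,p)$,
$$\varepsilon_{jl}=A_j1\{j=l\}-(\partial_{p_l}-A_l\zeta_l\partial_{\zeta_l})\log N_j .$$
By symmetry of $\Psi$, (3.5) reads $\sum_lO_{jl}\varepsilon_{jl}m_l=1$, where $m_l=p_l-\omega_l$. Wherever all $A_j\neq0$, the function $\omega$ is therefore smooth up to the boundary near $q=0$. At $q=0$,
$$\omega_j=p_j-1/A_j,\qquad w_j:=\partial_{p_j}\omega_j=1-\tau^2/A_j^2.$$

On the face $q_j=0$, product $j$ drops out of the other products' equations, so $\omega_k$ does not depend on $p_j$ for $k\ne j$. It follows that $q_j^{-1}\partial_{p_j}\omega_k$ is smooth up to the boundary.

**Step 3: the limits of $a$ and $b$.** Fix $j\ne k$ and abbreviate
$$A=A_j,\qquad C=A_k,\qquad U=A+C-1,\qquad\theta=O_{jk},\qquad\mu=\mu_{jk}.$$
When only $\zeta_k$ is positive, we have to first order $\varepsilon_{jj}=A+\zeta_k\mu(1-C)$ and $\varepsilon_{jk}=-\zeta_k\mu U$. All other $\varepsilon_{jl}$ vanish. The first-order condition for $j$ then gives
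$$n_{jk}:=\partial_{q_k}\omega_j\big|_{q=0}=\mu\Big[\frac{1-C}{A^2}-\frac{\theta U}{AC}\Big].$$

Since $\xi_j=\log q_j-\log\Lambda_j-\log N_j$,
$$a_{jk}=q_j^{-1}\partial_{p_j}\omega_k-A\,\partial_{q_j}\omega_k-\{\nabla\log N_j,\nabla\omega_k\}.$$
Thus $a_{jk}$ and $b_{jk}$ are smooth up to the boundary. At $q=0$,
$$a_{jk}=(\partial_{p_j}-A)n_{kj}+\mu w_k,\qquad b_{jk}=n_{jk}w_k-n_{kj}w_j.$$
Let $\bar a_{jk}$ and $\bar b_{jk}$ be these limits multiplied by $A^2C^2/\mu$, and let $\chi(A)=(1-A)(A^2-\tau^2)$. Substitution yields
$$\begin{aligned}\bar a_{jk}&=A^2[C^2-(1-A)U]+\theta\,[ACU^2+\tau^2C(1-C)],\\ \bar b_{jk}&=\chi(C)-\chi(A)-\theta\tau^2U\,(C/A-A/C).\end{aligned}\tag{A.2}$$
The formula for $\bar a_{kj}$ follows by exchanging $A$ and $C$.

If $\tau>0$, then $p\mapsto(A_1,\dots,A_J)$ is an affine bijection and $\bar a_{jk}$ is a nonzero polynomial. If $\tau=0$, then $A=C=1$ and $\bar a_{jk}=1+\theta$. In both cases, $(*)$ shows that all off-diagonal entries of $a$ are nonzero almost everywhere. In particular $a$ is connected almost everywhere.

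**Step 4: case (a).** Let $\rho=a_{21}/a_{12}$ and $\beta=b_{12}/a_{12}$. Let $\mathsf D_j=\partial/\partial\omega_j$ in the local coordinates $z$. Any local solution in $\mathcal X$ satisfies $x_1(z_1)=\rho\,x_2(z_2)-\beta$. Applying $\mathsf D_2$ gives
$$\rho\,\mathsf D_2x_2+x_2\,\mathsf D_2\rho-\mathsf D_2\beta=0.$$
The coefficients $(\mathsf D_2x_2,x_2,-1)$ do not depend on $z_1$. Applying $\mathsf D_1$ twice therefore shows that
$$W:=\det\big[\mathsf D_1^i\rho,\ \ \mathsf D_1^i\mathsf D_2\rho,\ \ \mathsf D_1^i\mathsf D_2\beta\big]_{i=0,1,2}=0.$$

We show that in fact $W\ne0$ almost everywhere. Each $\mathsf D_j$ is a combination of the operators $\partial_{p_l}-A_l\zeta_l\partial_{\zeta_l}$, with coefficients given by the pass-through matrix. For almost every $p$, it is therefore smooth up to the boundary and equals $w_j^{-1}\partial_{p_j}$ at $\zeta=0$.

At $\zeta=0$, $W$ is thus a nonzero multiple of the Wronskian in $A$ of $\rho$, $\partial_C\rho$ and $\partial_C\beta$. This Wronskian is rational in $(A,C)$. To show that it is not identically zero, it suffices to show that the three functions of $A$ are linearly independent at $C=1$. After multiplication by $\bar a_{12}^2$, they are
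$$P_1=\bar a_{12}\bar a_{21},\qquad P_2=\bar a_{12}\partial_C\bar a_{21}-\bar a_{21}\partial_C\bar a_{12},\qquad P_3=\bar a_{12}\partial_C\bar b_{12}-\bar b_{12}\partial_C\bar a_{12}.$$
At $C=1$, (A.2) gives the following expansions around $A=0$:
$$\begin{aligned}
\bar a_{12}&=A^2-(1-\theta)A^3+A^4,&\partial_C\bar a_{12}&=-\theta\tau^2+(1+2\theta)A^2+O(A^3),\\
\bar a_{21}&=\theta\tau^2A+(1-\theta\tau^2)A^2+\theta A^3,&\partial_C\bar a_{21}&=A+O(A^2),\\
\bar b_{12}&=(1-\theta)\tau^2-\tau^2A-(1-\theta\tau^2)A^2+A^3,\quad&\partial_C\bar b_{12}&=-\theta\tau^2/A-1+(1-\theta)\tau^2+O(A).
\end{aligned}$$

- If $\theta=0$, the lowest order terms of $P_1,P_2,P_3$ are $A^4$, $A^3$ and $-A^2$.
- If $0<\theta<1$, they are $\theta\tau^2A^3$, $\theta^2\tau^4A$ and $\theta(1-\theta)\tau^4$.
- If $\theta=1$, then $P_2=\tau^4A+\tau^2(1-\tau^2)A^2+O(A^3)$ and $P_2+P_3=-\tau^2A-A^2+O(A^3)$. The lowest order terms of $P_1$, $P_2$ and $P_2+\tau^2(P_2+P_3)$ are $\tau^2A^3$, $\tau^4A$ and $-\tau^4A^2$.

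In each case the three orders differ, so the functions are independent.

By $(*)$, almost every $y\in\mathcal Y$ is the center of a ball on which $a$ is connected and $W\ne0$. On that ball $\mathcal X$ is empty, and Theorem 3.3(ii) identifies $\Psi$. Continuity extends the conclusion to all of $\mathcal Y$.

**Step 5: case (a) with four mutual rivals.** Label the rivals $1,\dots,4$. Put
$$c_{jk}=A_k^2-(1-A_j)(A_j+A_k-1),\qquad\bar x_j=A_j^2x_j+\tau^2.$$
Since $c_{jk}-c_{kj}=A_k-A_j$, the limit of (3.2) for these products is
$$c_{jk}\bar x_j-c_{kj}\bar x_k+(1-A_k)A_k^2-(1-A_j)A_j^2=0.$$
Evaluate this polynomial system for products $1,2,3$ at $(A_1,A_2,A_3)=(1,0,v)$, with $v\notin\{0,1\}$. Its determinant is, up to sign,
$$c_{12}c_{23}c_{31}-c_{21}c_{32}c_{13}=-v^2(1-v)^2\neq0.$$
The equations for $(1,2)$, $(2,3)$ and $(1,3)$ give in turn $\bar x_2=0$, $\bar x_3=v^2/(1-v)$ and $\bar x_1=v/(1-v)$.

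The rational function $\bar x_1(A_1,A_2,A_3)$ thus depends on $A_3$. By $(*)$, at almost every $y$ the matrix $a$ is nonreciprocal, and the triples $\{1,2,3\}$ and $\{1,2,4\}$ imply different values of $x_1$. So (3.2) has no solution.

**Step 6: case (b).** With $\tau=0$ the model has the form (3.3), with $S=m$ and $\mu_{jk}=\exp\Sigma_{jk}$. For $j\ne k$ we have $a_{jk}=\partial_{q_j}D_k+\partial_{q_j}m_k$. The first term is symmetric in $(j,k)$ and equals $\mu_{jk}+O(\|q\|)$.

Label the three rivals so that $\Sigma_{12}\ne\Sigma_{13}$, and set all other shares to zero. Using $\mathbb E\kappa_k^2\kappa_l=\mu_{kk}\mu_{kl}^2$, we find for $k\le3$
$$1-\frac1{m_k}=\frac{q_k}{N_k^2}\,\mathbb E\frac{\kappa_k^2}{(1+\zeta'\kappa)^2}=\mu_{kk}q_k\Big[1+2\sum_l\mu_{kl}(1-\mu_{kl})q_l+O(\|q\|^2)\Big].$$
Hence $\partial_{q_j}m_k=2\mu_{kk}\mu_{jk}(1-\mu_{jk})q_k+O(\|q\|^2)$ for distinct $j,k\le3$. At $q_2=q_3=0$ this gives
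$$\log\frac{a_{12}a_{23}a_{31}}{a_{21}a_{32}a_{13}}=2\mu_{11}(\mu_{12}-\mu_{13})q_1+O(q_1^2).$$

By continuity the left side is nonzero at some interior $q$, and it does not depend on $p$. By $(*)$, $a$ is nonreciprocal almost everywhere. The only solution of (3.2) is then $x=(-1,\dots,-1)$, which is not admissible. These conditions hold on an open dense set, in which the points satisfying VAR are dense. Theorem 3.2 and continuity identify $\Psi$ on $\mathcal Y$.

**Step 7: the parameters.** Drop the normalization of $\bar\alpha$, so that $A_j=\bar\alpha+\operatorname{Cov}(\alpha,\eta_j)-\tau^2p_j$. Within (3.4), $\Psi$ is analytic in $q$. It is therefore determined for all $q$ and an open set of $p$. As $q\to0$,
$$\Psi_{jj}/q_j\to-A_j,\qquad\Psi_{12}/(q_1q_2)\to\mu_{12}(A_1+A_2-\bar\alpha).$$
The slope of $A_j$ gives $\tau^2$. If $\tau=0$, then $\bar\alpha=A_j$. If $\tau>0$, the second limit is entire in $p$, and its zero set $\{A_1+A_2=\bar\alpha\}$ gives $\bar\alpha$. ∎

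### A.3 Proof of Theorem 5.1

Let $\iota$ collect $\pi$ and its first two $y$-derivatives at the points $(y,f^m)$, and let $\hat\iota$ be its estimate.

**Part 1: the first stage.** With the true factors, the bias is $O(h^{s-2})$ and the variance is $O(1/(Th^{d+4}))$. After centering and scaling by $\sqrt{Th^{d+4}}$, the covariance matrix converges and each summand is $O((Th^d)^{-1/2})$. Lindeberg's theorem gives a normal limit.

Since $\delta_T/h\to0$, replacing $f_t$ by $\hat f_t$ affects only $O_p(Th^d)$ summands. Each changes by $O_p(\delta_T/(Th^{d+3}))$, uniformly in $t$. Hence $\hat\iota$ has both properties claimed for $\hat\Psi$.

It remains to show that, for $\hat\iota$ near $\iota$, $\hat\Psi$ is a smooth function of $\hat\iota$ with value $\Psi(y)$ at $\iota$.

**Part 2: the population minimizers.** By VAR the $g_m$ span $\mathbb R^{2J}$, so the residuals in Step 1 are smooth in $\iota$. Their population values span $\mathcal Q=G^{0\prime}\mathcal SG^0$. The population criterion thus vanishes at $G^0$.

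By Lemma 3.1, Lemma A.1(ii) and EST(ii), any other zero in $\mathcal G$ differs from $G^0$ only by signs of rows and a permutation of the pairs. These operations leave $\mathcal G$, the criterion and $\Psi(\cdot)$ unchanged.

**Part 3: nondegeneracy.** The criterion is the squared norm of a smooth vector function. We show that the derivative of this function at $G^0$ is injective on the manifold of matrices with orthonormal row pairs. Let a tangent direction $ZG^0$ have zero derivative.

The first term gives $\operatorname{off}(Z'S+SZ)=0$ for all $S\in\mathcal S$. Taking $S$ with one identity block and zeros elsewhere shows that $Z$ is block diagonal. Orthonormality makes its blocks skew-symmetric, so the first row of pair $j$ moves by a multiple $d_j$ of the second row.

The second term then gives $d_ka_{jk}-d_ja_{kj}=0$, with $a$ computed from $G^0$. By (3.1), orthonormalization only rescales the rows and columns of $a$. Lemma A.1(i), applied to $a'$, yields $d_j=0$ for all $j$, so $Z=0$.

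**Part 4: conclusion.** The criterion therefore has a positive definite Hessian at $G^0$. By the implicit function theorem, it has a unique critical point near $G^0$ for $\hat\iota$ near $\iota$, and this point is smooth in $\hat\iota$. By compactness and Part 2, every global minimizer equals this point up to signs and a permutation. Part 1 and the delta method complete the proof. ∎

## References

Berry, S. (1994). Estimating discrete-choice models of product differentiation. *RAND Journal of Economics*, 25:242–262.

Berry, S. and Haile, P. (2014). Identification in differentiated products markets using market level data. *Econometrica*, 82:1749–1797.

Berry, S. and Haile, P. (2018). Identification of nonparametric simultaneous equations models with a residual index structure. *Econometrica*, 86:289–315.

Berry, S. and Haile, P. (2024). Nonparametric identification of differentiated products demand using micro data. *Econometrica*, 92:1135–1162.

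Berry, S., Levinsohn, J., and Pakes, A. (1995). Automobile prices in market equilibrium. *Econometrica*, 63:841–890.

Borusyak, K., Chen, J., Hull, P., and Lei, L. (2026). Nonparametric identification of demand without exogenous product characteristics. arXiv:2512.23211.

Fan, J., Liao, Y., and Mincheva, M. (2013). Large covariance estimation by thresholding principal orthogonal complements. *Journal of the Royal Statistical Society B*, 75:603–680.

Feenstra, R. (1994). New product varieties and the measurement of international prices. *American Economic Review*, 84:157–177.

Fuertes-Pina, J. (2026). Nonparametric identification and estimation of demand price elasticities under endogeneity. arXiv:2612.32651.

Gabaix, X. and Koijen, R. (2024). Granular instrumental variables. *Journal of Political Economy*, 132:2274–2303.

Hausman, J. and Taylor, W. (1983). Identification in linear simultaneous equations models with covariance restrictions: An instrumental variables interpretation. *Econometrica*, 51:1527–1549.

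Hyvärinen, A., Sasaki, H., and Turner, R. (2019). Nonlinear ICA using auxiliary variables and generalized contrastive learning. *AISTATS*. arXiv:1805.08651.

Lewbel, A. (2012). Using heteroscedasticity to identify and estimate mismeasured and endogenous regressor models. *Journal of Business and Economic Statistics*, 30:67–80.

MacKay, A. and Miller, N. (2025). Estimating models of supply and demand: Instruments and covariance restrictions. *American Economic Journal: Microeconomics*, 17(1).

Matzkin, R. (2008). Identification in nonparametric simultaneous equations models. *Econometrica*, 76:945–978.

Moon, H. R., Shum, M., and Weidner, M. (2018). Estimation of random coefficients logit demand models with interactive fixed effects. *Journal of Econometrics*, 206:613–644.

Rigobon, R. (2003). Identification through heteroskedasticity. *Review of Economics and Statistics*, 85:777–792.

Russell, T. (2009). Additive separability, optimization, and trivial webs. arXiv:0901.0192.

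Setlur, A., Póczos, B., and Black, A. (2020). Nonlinear ISA with auxiliary variables for learning speech representations. arXiv:2007.12948.

Virolainen, S. (2026). A fully nonlinear structural vector autoregressive model identified via independent innovation analysis. arXiv:2608.03486.

Working, E. (1927). What do statistical "demand curves" show? *Quarterly Journal of Economics*, 41:212–235.

Zheng, Y. and Zhang, K. (2023). Generalizing nonlinear ICA beyond structural sparsity. arXiv:2311.00866.
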